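\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\Fam}{\mathcal{V}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A stable division theorem]{A stable division theorem for graded modules of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A13, 32A26, 13P10}

\begin{document}

\begin{abstract}
We answer a question of Shalit by showing that every graded submodule of
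$\C[z_1,\dots,z_n]^r$ has the stable division property in the Drury--Arveson
norm, and that the ideal of a certain smooth curve in $\C^3$ does not.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $A=\C[z_1,\dots,z_n]$. By Hilbert's basis theorem, any submodule
$M\subset A^r$ has finitely many generators $p_1,\dots,p_J$. Following Shalit,
\cite{Sh}, the generators are called \emph{stable} with respect to a norm if
there is a constant $C$ such that every $h\in M$ can be written
\begin{equation}\label{stable}
 h=\sum_j a_jp_j,\qquad a_j\in A,\qquad \sum_j\|a_jp_j\|^2\le C\|h\|^2 .
\end{equation}
In particular, $C$ may not depend on the degree of $h$. If such generators
exist, $M$ has the \emph{stable division property}. The norms of interest are
those of the Hilbert spaces $H_\nu$, $\nu>0$, on the unit ball
$\B\subset\C^n$, with reproducing kernels $(1-\la z,w\ra)^{-\nu}$. In these
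spaces the monomials are orthogonal, and
\begin{equation}\label{monomials}
 \|z^\alpha\|_\nu^2=\alpha!\,\Gamma(\nu)/\Gamma(\nu+|\alpha|).
\end{equation}
Thus $H_1$ is the Drury--Arveson space, $H_n$ is the Hardy space, and $\nu>n$
gives the weighted Bergman spaces.

Shalit asked whether every submodule has the stable division property in
$H_1$, and singled out graded modules as the main case,
\cite[Section~1.2]{Sh}. He verified the property for monomial modules, ideals
generated by linear forms, zero-dimensional ideals and homogeneous ideals in
two variables. Biswas and Shalit, \cite{BS}, added the quasi-homogeneous
ideals in two variables. They also considered \emph{approximately stable}
generators, for which the equality in \eqref{stable} is only required up to an
error of arbitrarily small norm. Kennedy, \cite{Ke}, related stable division
to closed sums of submodules, and Y.~Wang, \cite{Wa}, studied an asymptotic
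variant in the Bergman space by means of local decompositions.

The original motivation was that stable division for a graded module implies
the Arveson--Douglas conjecture on essential normality for that module,
\cite[Theorem~4.1]{Sh}. The conjecture was recently proved by Bruce and
Dor-On, \cite{BD}, and by Ding, Fang and Tang, \cite{DFT1}, who also obtained
essential normality for all polynomial submodules, \cite{DFT2}. To our
knowledge Shalit's question has remained open, and our purpose here is to
settle it. The following example, taken from \cite{Sh}, shows that the
generators must be chosen with care.

\begin{example}\label{ex}
The polynomials $p_1=z_1^2+z_2z_3$ and $p_2=z_2^2$ form a Gr\"obner basis, and
they define a non-reduced structure on the $z_3$-axis. Suppose that
$z_1^4z_3^m=a_1p_1+a_2p_2$. Restricting to $\{p_1=0\}$ we find that
$a_2=z_3^{m+2}$ there, and in particular on the axis. Hence $a_2p_2$ contains
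the monomial $z_2^2z_3^{m+2}$. Its norm in $H_1$ is of order $m^{-1}$, whereas
that of $z_1^4z_3^m$ is of order $m^{-2}$. So $p_1,p_2$ are not stable. The
obstruction is not visible in the values of the functions on the zero set. It
is found in their transversal derivatives.
\end{example}

Given positive integers $q_1,\dots,q_n$, put
$t\cdot z=(t^{q_1}z_1,\dots,t^{q_n}z_n)$. We call $p\in A^r$
\emph{homogeneous of weight $m$} if $p(t\cdot z)=t^mp(z)$, and we call $M$
\emph{graded} if it is generated by homogeneous elements. The usual grading is
the case $q_1=\dots=q_n=1$. The word degree will always mean ordinary total
degree.

\begin{theorem}\label{main}
Every graded submodule of $A^r$ has a finite set of homogeneous generators
which is stable in $H_\nu$ for all $\nu>0$.
\end{theorem}

The generators can be written down as generalized Wronskians, see
Section~\ref{proof}. In Section~\ref{inhom} we show that the answer to
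Shalit's question is negative without the grading.

\begin{theorem}\label{counter}
Let $I\subset\C[z_1,z_2,z_3]$ be the ideal of the smooth curve parametrized by
\begin{equation}\label{curve}
 \gamma(\tau)=\Big(\frac{(\tau^2+1)^2}{4\sqrt2\,\tau},\
 \frac{\tau^2-1}{2\tau},\ \frac{\tau^2+1}{2}\Big),\qquad \tau\in\C\setminus\{0\}.
\end{equation}
Then no finite set of generators of $I$ is stable, or even approximately
stable, in any of the spaces $H_\nu$, $\nu>0$.
\end{theorem}

Both results follow from a local criterion. For $a\in\B$ put
\[
 \rho(a)=1-|a|^2,\qquad
 |v|_a^2=\frac{|v|^2}{\rho(a)}+\frac{|\la v,a\ra|^2}{\rho(a)^2},\qquad
 B_a(\eta)=\{z: |z-a|_a<\eta\}.
\]
Up to a constant factor, $|\cdot|_a$ is the Bergman metric. Consider the
following condition on $p_1,\dots,p_J$.

\begin{itemize}
\item[(L)] There are $0<\eta\le 1/8$ and $C$ such that for all $a\in\B$ and
$h\in M$ one can find holomorphic functions $c_j$ on $B_a(\eta)$ with
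\[
 h=\sum_j c_jp_j\quad\text{and}\quad |c_jp_j|\le C\sup_{B_a(1/8)}|h|
 \quad\text{on } B_a(\eta).
\]
\end{itemize}

\begin{theorem}\label{criterion}
Let $p_1,\dots,p_J$ generate a submodule $M\subset A^r$, not necessarily
graded.
\begin{enumerate}
\item[(i)] If they satisfy {\rm (L)}, then they are stable in $H_\nu$ for all
$\nu>n$.
\item[(ii)] If they are approximately stable in $H_\nu$ for some $\nu>0$, then
they satisfy {\rm (L)}.
\end{enumerate}
\end{theorem}

Our approach has features in common with Sznajdman's Brian\c con--Skoda theorem for
non-reduced spaces, \cite{Sz}, although we do not use that theorem itself.
There the size of a function is measured by a whole system of Noetherian
differential operators. The size conditions are then turned into ideal
membership by means of the operator $\nabla=f-\dbar$ on a complex of Hermitian
vector bundles, as in \cite{AW}. We measure a polynomial at $a$ by all its
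derivatives, scaled to $B_a(1)$, and we use this size as the Hermitian metric
on a free resolution of $M$. In these metrics the $\nabla$-equation can be
solved without any loss, and a division formula gives
Theorem~\ref{criterion}. Determinants formed from the differential operators
then provide generators that satisfy (L). In the counterexample the
obstruction is read off from the Noetherian operators of the symbolic powers
of $I$.

\section{Koszul complexes and uniform local division}\label{koszul}

We write $\lesssim$ and $\approx$ for estimates whose constants are
independent of the points and functions involved. Let $\Lambda_a$ be the
positive matrix such that $|\Lambda_ax|_a=|x|$. It acts as $\rho(a)$ on $\C a$
and as $\rho(a)^{1/2}$ on $a^\perp$. Put $\psi_a(x)=a+\Lambda_ax$. For
$p\in A^r$ we define
\[
 [p]_a^2=\sum_\alpha\big|\partial^\alpha(p\circ\psi_a)(0)/\alpha!\big|^2,
\]
which is a scaled version of H\"ormander's function $\widetilde P$,
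\cite{Ho}. It is elementary that $B_a(1/8)\subset\B$, and that for
$z\in B_a(1/8)$ and $w\in\B$,
\begin{equation}\label{slow}
 \rho(z)\approx\rho(a),\qquad |\cdot|_z\approx|\cdot|_a,\qquad
 |1-\la z,w\ra|\approx|1-\la a,w\ra| .
\end{equation}
Let $\kappa(w,a)=\rho(a)/|1-\la w,a\ra|$, so that $\kappa\le2$. Since
$|w-a|^2\le 2|1-\la w,a\ra|$, we have $1+|w-a|_a\lesssim\kappa(w,a)^{-1}$. For
polynomials of degree at most $D$, and for any fixed $\eta>0$, it follows that
\begin{equation}\label{growth}
 [p]_a\approx\sup_{B_a(\eta)}|p|,\qquad
 |p(w)|\lesssim\kappa(w,a)^{-D}[p]_a,\quad w\in\B .
\end{equation}
In particular $[p]_z\approx[p]_a$ when $z\in B_a(1/8)$.

Fix a submodule $M\subset A^r$. Let $M_{\le m}$ be the space of its elements
of degree at most $m$, written in the variable $w$, and let $\Ok M$ be the
analytic subsheaf of $\Ok^r$ that it generates. We shall have to treat all the
modules $\psi_a^*M$ at once. Let $\Fam$ be the set of sequences
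$V=(V_m)_{m\ge0}$ of subspaces $V_m\subset (A^r)_{\le m}$ such that
\[
 \dim V_m=\dim M_{\le m},\qquad V_m+\sum_j w_jV_m\subset V_{m+1}.
\]
This is a closed subset of a product of Grassmannians, so it is compact. It
contains $((\psi^*M)_{\le m})_m$ for every affine automorphism $\psi$ of
$\C^n$. The set $\Fam$ is a graded version of the Hilbert scheme. Hilbert
schemes and division estimates also occur in \cite{DFT2}, and we claim no
priority for combining the two.

Let $\Lambda^k$ be the space of constant $(k,0)$-forms in
$d\zeta_1,\dots,d\zeta_n$. For $D\ge n$ and $V\in\Fam$ put
\[
 E_{-1}=\C^r,\qquad E_k=V_{D-k}\otimes\Lambda^k,\quad 0\le k\le n .
\]
For $z\in\C^n$ we define $f_k(z)\colon E_k\to E_{k-1}$ as follows. If $k\ge1$
it is interior multiplication by
$2\pi i\sum_j(z_j-w_j)\partial/\partial\zeta_j$, and $f_0(z)$ is evaluation at
$w=z$. We get a complex of free modules over $A=\C[z]$,
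\begin{equation}\label{complex}
 0\to A\otimes E_n\overset{f_n}{\longrightarrow}\cdots
 \overset{f_1}{\longrightarrow}A\otimes E_0
 \overset{f_0}{\longrightarrow}A^r .
\end{equation}
As in Beilinson's construction, it comes from the Koszul resolution of the
diagonal.

\begin{lemma}\label{exact}
There is $D_0$ such that for $D\ge D_0$ and all $V\in\Fam$, the complex
\eqref{complex} is a resolution of the module $M(V)=\bigcup_mV_m$.
\end{lemma}

\begin{proof}
Let $S=\C[t,w]$. Homogenizing $V_m$ to degree $m$, we identify $\Fam$ with the
set of all submodules $\widehat V\subset S^r$ that are homogeneous in the
usual sense and have a certain fixed Hilbert function. The monomial ones form
a closed subset. This subset is also discrete. Indeed, each degree allows only
finitely many choices, and a member of $\Fam$ that contains the generators of
$\widehat V$ must equal $\widehat V$. So the subset is finite, cf.\ \cite{Ma}.
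The graded Betti numbers of $\widehat V$ are at most those of its initial
module. Hence there is $D_0\ge n$ such that, for all $V$, the minimal free
resolution $G$ of $\widehat V$ only involves summands $S(-m)$ with $m\le D_0$.

Give $z$ degree zero. Without its last term, \eqref{complex} is the degree $D$
part of the Koszul complex of the elements $2\pi i(z_jt-w_j)$ on the
$S[z]$-module $\widehat V[z]$. These elements form a regular sequence in
$S[z]$ with quotient $\C[z,t]$. The homology is therefore the degree $D$ part
of $\Tor^S(\widehat V,\C[z,t])$, where $w$ acts as $zt$. For $m\le D$, the
degree $D$ part of $S(-m)\otimes_S\C[z,t]$ is $\C[z]t^{D-m}$. Thus setting
$t=1$ identifies the degree $D$ part of $G\otimes_S\C[z,t]$ with $G/(t-1)G$.
Since $t-1$ is a non-zero-divisor on both $\widehat V$ and $S^r/\widehat V$,
this is a resolution of $\widehat V/(t-1)\widehat V=M(V)\subset A^r$. The
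resulting identification of the zeroth homology with $M(V)$ is the one induced
by $f_0$.
\end{proof}

When $V_m=M_{\le m}$ we write $E_k(M)$ for $E_k$. The norm $[\,\cdot\,]_a$ and
the norm that $|\cdot|_a$ induces on forms give a Hermitian norm on $E_k(M)$,
which we call the \emph{norm at $a$}. On $E_{-1}$ we always use the Euclidean
norm. A holomorphic function $y(z)$ with values in $E_k(M)$ is a \emph{cycle}
if $f_ky=0$. For $k=-1$ we require instead that $y$ is a section of $\Ok M$.

\begin{proposition}\label{local}
Let $D\ge D_0$. There is $\theta>0$ with the following property. For
$0<\eta\le1/8$, $a\in\B$ and $0\le k\le n$ there is a linear map
\[
 T_a\colon H^\infty\big(B_a(\eta),E_{k-1}(M)\big)\to
 H^\infty\big(B_a(\theta\eta),E_k(M)\big)
\]
such that $f_kT_ay=y$ for all cycles $y$. With respect to the norms at $a$,
the norm of $T_a$ is bounded independently of $a$.
\end{proposition}

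\begin{proof}
For a polyradius $\lambda$, let $\ell^1_\lambda$ be the completion of $A$ in
the norm $\|\sum c_\alpha z^\alpha\|=\sum|c_\alpha|\lambda^\alpha$. Fix
$V\in\Fam$ and orthonormal bases of the spaces $E_k$ for the norms at $0$.

We first find $\lambda$, with all $\lambda_j\ge1$, and bounded $\C$-linear
maps $\sigma_k\colon A\otimes E_{k-1}\to A\otimes E_k$ such that
$f_k\sigma_kf_k=f_k$. This is the $\ell^1$ division of
\cite[Section~3]{Sh}. Order the monomials of $A\otimes E_{k-1}$ first by
position and then lexicographically, and take a Gr\"obner basis
$f_k\tilde g_i=m_i-b_i$ of the image of $f_k$, with leading monomials $m_i$.
Choose $\lambda_1\gg\dots\gg\lambda_n\gg1$, the same for all $k$, and then
give suitable weights to the positions, which only changes the norm to an
equivalent one. In this way we can achieve that $\|b_i\|\le\|m_i\|/2$. For
each monomial $m$ that is divisible by some $m_i$, choose one factorization
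$m=z^\beta m_i$ and put $Pm=z^\beta\tilde g_i$ and $Rm=z^\beta b_i$. On the
remaining, standard, monomials put $P=R=0$. Then $P$ is bounded,
$\|R\|\le1/2$, and $R$ is locally nilpotent. Let $\sigma_k=P(1-R)^{-1}$. The
map $1-f_k\sigma_k=(1-R-f_kP)(1-R)^{-1}$ takes values in the span of the
standard monomials, so it vanishes on the image of $f_k$, as required.

Put $s_k=\sigma_{k+1}(1-\sigma_kf_k)$, with $s_n=0$. By Lemma~\ref{exact},
\[
 1=f_{k+1}s_k+\sigma_kf_k,\qquad 0\le k\le n,
\]
on $A\otimes E_k$, and hence on $\ell^1_\lambda\otimes E_k$.

We now perturb $V$, as in Douady's theory of privileged neighborhoods,
\cite{Do}. For $V'\in\Fam$ near $V$, choose orthonormal bases that depend
continuously on $V'$. The maps $f'_k$ are then matrices of polynomials of
bounded degree whose coefficients are continuous in $V'$. So in a neighborhood
of $V$, the operators $\Theta_k=f'_{k+1}s_k+\sigma_kf'_k$ satisfy
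$\|1-\Theta_k\|\le1/2$.

If $f'_ky=0$, then $(1-\Theta_k)y=y-f'_{k+1}s_ky$ is again in the kernel of
$f'_k$. By the Neumann series so is $\Theta_k^{-1}y$, and therefore
\[
 y=f'_{k+1}\big(s_k\Theta_k^{-1}y\big).
\]
Suppose instead that $y\in f_0'(\ell^1_\lambda\otimes E_0)$. Then
$x\mapsto x-f'_1s_0x=(1-\Theta_0)x+\sigma_0y$ is a contraction of the
non-empty closed affine space $\{x: f'_0x=y\}$. Its fixed point is
$\Theta_0^{-1}\sigma_0y$, so
\[
 y=f_0'\big(\Theta_0^{-1}\sigma_0y\big).
\]

Cover $\Fam$ by finitely many such neighborhoods, and let $1/\theta$ be larger
than $2|\lambda|$ for all the polyradii that occur. Bounded holomorphic
functions on the ball of radius $1/\theta$ restrict boundedly to
$\ell^1_\lambda$. By Cartan's Theorem~B, sections of $\Ok M(V')$ over this
ball lie in $f_0'(\ell^1_\lambda\otimes E_0)$. We thus have solution operators
from the ball of radius $1/\theta$ to the unit ball, bounded uniformly over
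$\Fam$. Finally, the construction of \eqref{complex} commutes with a
simultaneous affine change of $z$, $w$ and $\zeta$. The proposition follows if
we pull back $M$ by $x\mapsto\psi_a(\theta\eta x)$.
\end{proof}

\begin{lemma}\label{reduce}
Let $p_1,\dots,p_J$ generate $M$ and let $D\ge D_0$. It is enough to verify
{\rm (L)} for $h\in M_{\le D}$ and for $a$ close to $\partial\B$.
\end{lemma}

\begin{proof}
For $a$ in a compact subset of $\B$, the norms $[\,\cdot\,]_a$ on $M_{\le D}$
are uniformly equivalent, and it suffices to express a fixed basis in terms of
the $p_j$. So we may assume (L) for $h\in M_{\le D}$ and all $a$. Let $e_i$ be
an orthonormal basis of $M_{\le D}$ for $[\,\cdot\,]_a$. By
Proposition~\ref{local} with $k=0$, any $h\in M$ is $\sum x_ie_i$ on
$B_a(\theta/8)$, where the $x_i$ are holomorphic and
$|x_i|\lesssim\sup_{B_a(1/8)}|h|$. Now apply (L) to each $e_i$.
\end{proof}

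\section{Division formulas associated to modules}\label{formulas}

Let $d\mu=\rho^{-n-1}dV$, where $dV$ is Lebesgue measure, and fix $\nu>n$. The
norm of $H_\nu$ is then a multiple of the norm of $L^2(\rho^\nu d\mu)$. By the
Forelli--Rudin theorem, \cite[Theorem~2.10]{Zh}, the operator
\[
 \mathcal KF(w)=\int_\B\kappa(w,\zeta)^\nu F(\zeta)\,d\mu(\zeta)
\]
is bounded on $L^2(\rho^\nu d\mu)$. Given $h\in H_\nu^r$, we put
$F=\mathcal K|h|$. The reproducing formula and \eqref{slow} give
\begin{equation}\label{F}
 |h|\lesssim F,\qquad F\approx F(a)\ \text{on } B_a(1/8),\qquad
 \|F\|_{L^2(\rho^\nu d\mu)}\lesssim\|h\|_\nu ,
\end{equation}
and the last two of these imply that $F=O(\rho^{-\nu/2})$. We denote by
$\overline M$ the closure of $M$ in $H^r_\nu$. It contains all products of
elements of $M$ with functions that are holomorphic near $\overline\B$. Its
elements are sections of $\Ok M$, since by Cartan's closure theorem this
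property is preserved under locally uniform limits. These two remarks are
valid for all $\nu>0$.

We consider $(0,q)$-forms $u(\zeta,z)$ in $\zeta$ with values in $E_k(M)$,
which are defined and smooth for $\zeta\in\B$ and $z\in B_\zeta(\eta)$, for
some $\eta>0$, and which are holomorphic in $z$. Such a form is
\emph{admissible} if for every $l\ge0$ its derivatives of order $l$ in $\zeta$
are bounded by $C_lF(\zeta)$. Here the directions of differentiation, the
forms and the values are all measured in the norms at $\zeta$. In the
constructions below, $\eta$ may shrink finitely many times, but $\eta$ and
$C_l$ never depend on $h$.

For $k\ge0$ we regard $u$ as a $(k,q)$-form with values in $M_{\le D-k}$. The
operator $\dbar=\dbar_\zeta$ preserves admissibility. It commutes with
$f_0=f_0(z)$ and anticommutes with $f_k=f_k(z)$ for $k\ge1$.

\begin{lemma}\label{solve}
Let $D\ge D_0$, and let $v$ be an admissible form with values in $E_{k-1}(M)$
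whose coefficients are cycles for each fixed $\zeta$. Then $v=f_ku$ for an
admissible form $u$.
\end{lemma}

\begin{proof}
Let $v$ be defined for $z\in B_\zeta(\eta)$. By \eqref{slow} we can choose
$\eta_1$ such that $B_a(\eta_1)\subset B_\zeta(\eta)$ for
$\zeta\in B_a(\eta_1)$, and then $\eta_2<\eta_1$ such that
$B_\zeta(\eta_2)\subset B_a(\theta\eta_1)$ for $\zeta\in B_a(\eta_2)$. Since
the metric is slowly varying, there is a partition of unity $(\chi_a)$ on $\B$
subordinate to a family of ellipsoids $B_a(\eta_2)$ with bounded overlap, such
that the derivatives of $\chi_a$ of each order are uniformly bounded in the
norm at $a$, \cite[Theorem~1.4.10]{Ho}. Put
\[
 u(\zeta,\cdot)=\sum_a\chi_a(\zeta)\,T_av(\zeta,\cdot),
\]
where $T_a$ is given by Proposition~\ref{local} with radius $\eta_1$, and acts
on the coefficients $v_I$ of $v=\sum v_I\wedge d\bar\zeta^I$. Then $f_ku=v$.
As $T_a$ commutes with derivatives in $\zeta$, it follows from \eqref{slow}
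and \eqref{F} that $u$ is admissible.
\end{proof}

We use the weights of Berndtsson and Andersson, \cite{BA}, in the formalism of
\cite{An}. For fixed $w\in\B$ let $\nabla=\delta-\dbar$, where $\delta$ is
interior multiplication by $2\pi i\sum(\zeta_j-w_j)\partial/\partial\zeta_j$.
Let $Q=\sum\bar\zeta_jd\zeta_j/(2\pi i\rho(\zeta))$, and for a large integer
$N$ let
\[
 g=(1+\nabla Q)^{-N}=\sum_{k=0}^n\binom{N+k-1}{k}
 \Big(\frac{\rho(\zeta)}{1-\la w,\zeta\ra}\Big)^{N+k}(\dbar Q)^k .
\]
Then $\nabla g=0$, and the scalar term of $g$ equals $1$ at $\zeta=w$. The
form $\dbar Q$ is a constant multiple of the K\"ahler form of
$|\cdot|_\zeta$, whose volume form is a multiple of $d\mu$.

Let $u=(u_0,\dots,u_n)$, where $u_k$ is an admissible $(0,k)$-form with values
in $E_k(M)$. Then $U(\zeta)=\sum_ku_k(\zeta,\zeta)$ is a form on $\B$ with
values in $M_{\le D}$. We evaluate these polynomials at $w$ and define
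\[
 \Pi u(w)=\int_{\zeta\in\B}\big(U(\zeta)(w)\wedge g\big)_{n,n}.
\]

\begin{proposition}\label{rep}
If $N$ is large enough in terms of $n$, $D$ and $\nu$, then
$\Pi u\in\overline M$ and $\|\Pi u\|_\nu\lesssim\|h\|_\nu$. If moreover
\begin{equation}\label{nabla}
 f_0u_0=h(z),\qquad f_{k+1}u_{k+1}=\dbar u_k,\quad 0\le k<n,
\end{equation}
then $\Pi u=h$.
\end{proposition}

\begin{proof}
By \eqref{growth}, the integrand is
$\lesssim\kappa(w,\zeta)^{N-D}F(\zeta)\,d\mu(\zeta)$. For $N\ge D+\nu$ we get
$|\Pi u|\lesssim\mathcal KF$, which gives the norm estimate. The same bound
shows that the integrals over $\{|\zeta|\le s\}$ converge to $\Pi u$ in
$H^r_\nu$ as $s\to1$. These integrals lie in $\overline M$, because the
integrand is a continuous function of $\zeta$ with values in $\overline M$.

Assume \eqref{nabla} and fix $w$. Since the $u_k$ are holomorphic in $z$,
restriction to $z=\zeta$ commutes with $\dbar$. Hence
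$\omega=U(\cdot)(w)\wedge g$ satisfies $\nabla\omega=0$, and its scalar term
equals $h(w)$ at $\zeta=w$. If $N$ is large, then $\omega=O(\rho)$ in the
Euclidean norm. The full Bochner--Martinelli form $b$ is bounded away from $w$
and satisfies $\nabla b=1-[w]$, where $[w]$ is the point mass, see \cite{An}.
Consequently
\[
 d(b\wedge\omega)_{n,n-1}=h(w)[w]-\omega_{n,n}.
\]
We apply Stokes' theorem on $\{|\zeta|\le s\}$ and let $s\to1$. This gives
$\Pi u(w)=h(w)$.
\end{proof}

\begin{lemma}\label{closure}
If $h\in H_\nu^r$ is a section of $\Ok M$, then $h\in\overline M$.
\end{lemma}

\begin{proof}
Take $D\ge D_0$. The function $h(z)$ is admissible by \eqref{F}. We can solve
the equations \eqref{nabla} successively by Lemma~\ref{solve}, since each
right hand side is a cycle by the preceding equation. Now apply
Proposition~\ref{rep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
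(i) Let $\widetilde M=Ap_1\oplus\dots\oplus Ap_J\subset(A^r)^J$. Let $\Sigma$
be the map that adds the $J$ components, and let $Y\subset\widetilde M$ be its
kernel. The local rings of $\Ok$ are flat over $A$, so $\Ok Y$ is the kernel
of $\Sigma$ on $\Ok\widetilde M$. Choose $D$ so large that Lemma~\ref{solve}
applies to both $\widetilde M$ and $Y$. Note that
$E_k(Y)\subset E_k(\widetilde M)$ isometrically.

Let $0\ne h\in M$. We patch the local solutions $(c_jp_j)_j$ from (L) by a
partition of unity $\chi_a(\zeta)$, as in the proof of Lemma~\ref{solve}. This
gives an admissible function $\tilde h(\zeta,z)$, which is a section of
$\Ok\widetilde M$ in $z$, such that $\Sigma\tilde h=h(z)$. The coefficients of
$\dbar\tilde h$ are then sections of $\Ok Y$. By Lemma~\ref{solve} we
successively find admissible $(0,k+1)$-forms $v_k$ with values in $E_k(Y)$
such that
\[
 f_0v_0=\dbar\tilde h,\qquad f_{k+1}v_{k+1}=\dbar v_k .
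\]
Next we find admissible $(0,k)$-forms $u_k$ with values in
$E_k(\widetilde M)$ such that
\[
 f_0u_0=\tilde h,\qquad f_{k+1}u_{k+1}=\dbar u_k-v_k .
\]
This is possible since $f_0(\dbar u_0-v_0)=0$, and for $k\ge1$,
\[
 f_k(\dbar u_k-v_k)=-\dbar(\dbar u_{k-1}-v_{k-1})-\dbar v_{k-1}=0 .
\]
As $\Sigma v_k=0$, the forms $\Sigma u_k$ satisfy \eqref{nabla}. By
Proposition~\ref{rep}, $\Pi u$ lies in the closure of $\widetilde M$, its norm
is $\lesssim\|h\|_\nu$, and $\Sigma\Pi u=\Pi\Sigma u=h$.

It remains to replace $\Pi u$ by a polynomial solution. Take any
$x\in\widetilde M$ with $\Sigma x=h$. Then $\Pi u-x$ is a section of $\Ok Y$,
so by Lemma~\ref{closure} there is $y\in Y$ with
$\|\Pi u-x-y\|_\nu\le\|h\|_\nu$. The components $a_jp_j$ of $x+y$ satisfy
\eqref{stable}.

(ii) Now $\nu>0$ is arbitrary. By weak compactness, approximate stability
implies that every $\phi\in\overline M$ is a sum of elements
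$\phi_j\in\overline{Ap_j}$ with $\|\phi_j\|_\nu\lesssim\|\phi\|_\nu$. Each
$\phi_j$ is $p_j$ times a holomorphic function on $\B$.

Let $h\in M_{\le D}$ and $a\in\B$, and put
\[
 \phi=he_a\in\overline M,\qquad
 e_a(z)=\big(\rho(a)/(1-\la z,a\ra)\big)^{D+\nu}.
\]
The involution of $\B$ that exchanges $0$ and $a$ is
$\varphi_a(z)=\psi_a\big(-z/(1-\la z,a\ra)\big)$. By the transformation rule
for the reproducing kernel, the map
$\phi\mapsto\rho(a)^{\nu/2}(1-\la z,a\ra)^{-\nu}\phi\circ\varphi_a$ is unitary
on $H_\nu^r$. If $h\circ\psi_a=\sum h_\alpha x^\alpha$, it takes our $\phi$ to
the polynomial
\[
 \rho(a)^{\nu/2}\sum_{|\alpha|\le D}h_\alpha(-z)^\alpha(1-\la z,a\ra)^{D-|\alpha|}.
\]
Thus $\|\phi\|_\nu\lesssim\rho(a)^{\nu/2}[h]_a$. On $B_a(1/8)$ we therefore
have $|\phi_j|\le\rho^{-\nu/2}\|\phi_j\|_\nu\lesssim[h]_a$, and also
$|e_a|\approx1$. So $h=\sum\phi_j/e_a$ is a decomposition as in (L), and
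Lemma~\ref{reduce} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $M\neq0$ be graded. Fix $D\ge D_0$ and put $D'=D(1+\max q_j)$. The spaces
$M_{\le D}$ and $M_{\le D'}$ contain the homogeneous components of their
elements. We will construct one finite set of homogeneous elements of $M$ for
each coordinate, and we describe the set that belongs to $z_n$.

For $c\ne0$ let $X_c$ be the hyperplane $\{z_n=c\}$. Choose homogeneous
elements $e_1,\dots,e_m\in M_{\le D'}$ whose restrictions to $X_1$ form a
basis of the space of restrictions of $M_{\le D'}$. They have the same
property on every $X_c$, since $X_c=t\cdot X_1$ for a suitable $t$.

We consider the differential operators $L\colon A^r\to A$ that select one
component and apply some derivative $\partial^\alpha$ in the variables
$z_1,\dots,z_{n-1}$. For tuples $\bL=(L_1,\dots,L_m)$ and
$\bK=(K_2,\dots,K_m)$ of such operators, we form the generalized Wronskians
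\[
 W_\bL=\det(L_ie_j)\in A,\qquad
 P_\bK=\det\begin{pmatrix}
 e_1&\dots&e_m\\ K_2e_1&\dots&K_2e_m\\ \vdots&&\vdots\\ K_me_1&\dots&K_me_m
 \end{pmatrix}\in M .
\]
The second determinant is expanded along its first row. Each $P_\bK$ is
homogeneous, and only finitely many of these determinants are non-zero. We
write $|L|$ for the order of $L$, and $|\bL|$, $|\bK|$ for the sums of the
orders.

\begin{lemma}\label{wronski}
Let $a\in X_c$ and $\epsilon>0$, and let $\|\cdot\|$ be the supremum norm on
$\{y\in X_c: |y-a|\le\epsilon\}$. For every $p\in M_{\le D'}$ there are
polynomials $c_\bK$ such that
\[
 p=\sum_\bK c_\bK P_\bK\quad\text{on } X_c,\qquad
 \|c_\bK P_\bK\|\lesssim\|p\| .
\]
The constant and the degrees of the $c_\bK$ are bounded independently of $c$,
$a$, $\epsilon$ and $p$.
\end{lemma}

\begin{proof}
Choose $\bL$ so that $\Delta=\epsilon^{|\bL|}|W_\bL(a)|$ is maximal. The
functionals $p\mapsto Lp(a)$ separate the polynomials on $X_c$, so $\Delta>0$.
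By Leibniz' rule, a derivative of order $l$ along $X_c$ of a component of
$P_\bK$ is a sum of boundedly many $W_{\bL'}$ with $|\bL'|=|\bK|+l$. Taylor's
formula at $a$ therefore gives
\begin{equation}\label{Pbound}
 \|P_\bK\|\lesssim\epsilon^{-|\bK|}\Delta .
\end{equation}
By Cramer's rule,
\begin{equation}\label{cramer}
 p(y)=\sum_{i=1}^m(-1)^{i-1}\frac{L_ip(a)}{W_\bL(a)}\,G_i(y),\qquad y\in X_c,
\end{equation}
where $G_i(y)$ is the determinant with first row $(e_j(y))_j$ and with the
constant rows $(L_le_j(a))_j$, $l\ne i$. We expand the constant rows around
the variable point $y$,
\[
 L_le_j(a)=\sum_\beta\frac{(a-y)^\beta}{\beta!}\,\partial^\beta L_le_j(y).
\]
This expresses $G_i(y)$ as a linear combination, with bounded coefficients, of
boundedly many terms $(a-y)^\beta P_\bK(y)$ with
$|\bK|=|\bL|-|L_i|+|\beta|$. By Cauchy's estimate and \eqref{Pbound}, the
contribution of such a term to \eqref{cramer} has norm at most a constant
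times
\[
 \epsilon^{-|L_i|}\|p\|\cdot\epsilon^{|\bL|}\Delta^{-1}\cdot
 \epsilon^{|\beta|}\cdot\epsilon^{-|\bK|}\Delta=\|p\| . \qedhere
\]
\end{proof}

As $p_1,\dots,p_J$ we take the non-zero $P_\bK$ that belong to the $n$
coordinates, together with any finite set of homogeneous generators of $M$. We
claim that (L) holds. By Lemma~\ref{reduce} we may assume that
$h\in M_{\le D}$ and that $\rho=\rho(a)$ is small. By symmetry we may also
assume that $|a_n|\ge1/(2\sqrt n)$. Put $c=a_n$ and $\epsilon=\sqrt\rho$.

Lemma~\ref{wronski} concerns round balls, whereas $B_a(1/8)$ is very thin in
one direction. The grading takes care of this direction, since its orbits are
transversal to the sphere. Let $a^*=(q_1a_1,\dots,q_na_n)$, so that
$\la a^*,a\ra\approx1$, and put
\[
 \ell(y)=1-\la y-a,a\ra/\la a^*,a\ra .
\]
If $|y-a|\lesssim\epsilon$ and $|t-1|\lesssim\epsilon$, then
$t\cdot y-a=(y-a)+(t-1)a^*+O(\rho)$. Hence
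\begin{equation}\label{orbit}
 |t\cdot y-a|\lesssim\epsilon,\qquad
 \la t\cdot y-a,a\ra=(t-\ell(y))\la a^*,a\ra+O(\rho).
\end{equation}

Write $h=\sum h_l$, where $h_l\in M_{\le D}$ is homogeneous of weight
$l\le D\max q_j$. For $s\in\C$ we have
\begin{equation}\label{expand}
 h\big((\ell(y)+s)\cdot y\big)=\sum_l(\ell(y)+s)^lh_l(y)
 =\sum_k(s/\rho)^kb_k(y),
\end{equation}
with boundedly many $b_k\in M_{\le D'}$. If $|y-a|\le\epsilon$ and
$|s|\le\rho$, then by \eqref{orbit} the point $(\ell(y)+s)\cdot y$ lies in
$B_a(C)$ for a fixed $C$. So \eqref{growth} and Cauchy's estimate in $s$ give
$\|b_k\|\lesssim[h]_a$. By Lemma~\ref{wronski},
\begin{equation}\label{slice}
 b_k=\sum_\bK c_{k\bK}P_\bK\quad\text{on } X_c,\qquad
 \|c_{k\bK}P_\bK\|\lesssim[h]_a .
\end{equation}
Since the degrees are bounded, the same estimate holds on any fixed dilate of
the $\epsilon$-ball in $X_c$.

For $z\in B_a(1/8)$ we define
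\[
 t(z)=(z_n/a_n)^{1/q_n},\qquad y(z)=t(z)^{-1}\cdot z\in X_c,\qquad
 s(z)=t(z)-\ell(y(z)),
\]
where we take the branch with $t(a)=1$. These functions are holomorphic, and
$|t-1|+|y-a|\lesssim\epsilon$. Since $|\la z-a,a\ra|\le\rho$, it follows from
\eqref{orbit} that $|s|\lesssim\rho$. By \eqref{expand} and \eqref{slice},
\[
 h(z)=\sum_\bK\Big(\sum_k(s(z)/\rho)^kc_{k\bK}(y(z))\Big)P_\bK(y(z)),
\]
and each term of the outer sum is $\lesssim[h]_a$. By homogeneity,
$P_\bK(y(z))$ is $P_\bK(z)$ times a power of $1/t(z)$. This proves (L).

By Theorem~\ref{criterion}, the $p_j$ are stable in $H_{n+1}$. If $h$ is
homogeneous of weight $l$, we may replace each $a_jp_j$ in \eqref{stable} by
its component of weight $l$. This is again a multiple of $p_j$, and its norm
is no larger. A monomial $z^\alpha$ of weight $l$ has $1+|\alpha|\approx1+l$,
so by \eqref{monomials},
\[
 \|p\|_\nu^2\approx(1+l)^{n+1-\nu}\|p\|_{n+1}^2
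\]
for all $p$ of weight $l$. Thus \eqref{stable} holds in $H_\nu$ for
homogeneous $h$, with a constant that is independent of $l$. Elements of
different weights are orthogonal, so the general case follows by summation.
This concludes the proof of Theorem~\ref{main}.

\begin{remark}
It follows that the closure of a graded module in $H_\nu^r$ is the algebraic
sum $\overline{Ap_1}+\dots+\overline{Ap_J}$ of finitely many singly generated
closed submodules, cf.\ \cite{Ke}. Together with \cite[Theorem~4.1]{Sh},
Theorem~\ref{main} also recovers the Arveson--Douglas theorem of \cite{BD} and
\cite{DFT1}.
\end{remark}

\section{The inhomogeneous case}\label{inhom}

The curve in Theorem~\ref{counter} touches the sphere along a real curve. We
will see that at each point of contact, (L) requires a generator whose leading
Taylor term is a power of the complex normal coordinate. The curve is chosen
so that the normal direction does not depend rationally on the point. A single
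polynomial can then only serve finitely many points.

\begin{proof}[Proof of Theorem~\ref{counter}]
If $z=\gamma(\tau)$, then
\begin{equation}\label{inverse}
 \tau=\sqrt2\,z_1+z_2-z_2z_3,\qquad 1/\tau=\tau-2z_2 .
\end{equation}
So $\gamma$ is a closed embedding, and its image $X$ is a smooth algebraic
curve. Let
\[
 R(\tau,\sigma)=(\tau^2+1)(\sigma^2+1)+4\tau\sigma-4 .
\]
Using $|\tau^2+1|^2+|\tau^2-1|^2=2|\tau|^4+2$, one finds that
\[
 R(\tau,\bar\tau)^2=|\tau^2+1|^4+8|\tau^2-1|^2+8|\tau|^2|\tau^2+1|^2-32|\tau|^2,
\]
that is,
\begin{equation}\label{touch}
 |\gamma(\tau)|^2=1+\frac{R(\tau,\bar\tau)^2}{32|\tau|^2}.
\end{equation}
The set $T=\{\tau: R(\tau,\bar\tau)=0\}$ is infinite, since
$R(\tau,\bar\tau)$ is negative at $0$ and positive for large $\tau$. By
\eqref{touch} we have $|\gamma|=1$ and $\la\gamma',\gamma\ra=0$ on $T$.

The discriminant of $R$ with respect to $\sigma$ is $4(3+6\tau^2-\tau^4)$,
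which has simple zeros. Hence $R(\tau,\sigma)=0$ has no root
$\sigma\in\C(\tau)$, and no rational function can agree with $\bar\tau$ on an
infinite subset of $T$. In view of \eqref{inverse},
\begin{equation}\label{irrational}
 \text{no rational map agrees with }\overline{\gamma(\tau)}
 \text{ on an infinite subset of } T.
\end{equation}

Let $0\neq p\in I$. We claim that for all but finitely many $\tau\in T$,
\begin{equation}\label{small}
 |p(a)|\lesssim\rho(a)^{1/2}[p]_a,\qquad a=s\gamma(\tau),\quad s\nearrow1,
\end{equation}
where the constant may depend on $p$ and $\tau$. Let $k\ge1$ be the least
order of vanishing of $p$ at a point of $X$. The operators $\partial^\alpha$,
$|\alpha|\le k$, are Noetherian operators for the symbolic power $I^{(k+1)}$.
Those of order less than $k$ annihilate $p$ along $X$, and we collect the
others in the form
\[
 \Phi_\tau(v)=\sum_{|\alpha|=k}\partial^\alpha p(\gamma(\tau))\,v^\alpha/\alpha! .
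\]
Its coefficients are rational in $\tau$, and $\Phi_\tau\ne0$ except for
finitely many $\tau$. If $\tau\in T$ and $\Phi_\tau$ is a non-zero multiple of
$\la v,\gamma(\tau)\ra^k$, then
\[
 \overline{\gamma_j(\tau)}=
 \frac{(\partial\Phi_\tau/\partial v_j)(\gamma(\tau))}{k\,\Phi_\tau(\gamma(\tau))},
 \qquad j=1,2,3 .
\]
By \eqref{irrational} this can only happen for finitely many $\tau$.

Let $\tau\in T$ be none of these exceptional values, and put
$\xi=\gamma(\tau)$. Choose unitary coordinates $x$ centered at $\xi$ with
$x_1=\la z-\xi,\xi\ra$. The Taylor expansion of $p$ then contains a monomial
$x^\alpha$ with $|\alpha|=k$ and $\alpha_1<k$. With $\rho=\rho(a)$, the
polydisc $|x_1|\le\rho$, $|x_2|,|x_3|\le\rho^{1/2}$ lies in $B_a(C)$ for a
fixed $C$. So \eqref{growth} and Cauchy's estimate give
\[
 [p]_a\gtrsim\rho^{(k+\alpha_1)/2}\ge\rho^{k-1/2}.
\]
On the other hand $|a-\xi|\le\rho$, so $|p(a)|\lesssim\rho^k$. This proves
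\eqref{small}.

Suppose now that $p_1,\dots,p_J$ are non-zero generators of $I$ that satisfy
(L). Choose $\xi=\gamma(\tau)$, $\tau\in T$, such that \eqref{small} holds for
all of them. The form $\la\,\cdot\,,\xi\ra$ vanishes on the tangent line of
the smooth curve $X$ at $\xi$. Hence there is $h\in I$ with
\[
 h(z)=1-\la z,\xi\ra+O(|z-\xi|^2).
\]
For $a=s\xi$ close to $\xi$ we have $|h(a)|\approx\rho$, and $|h|\lesssim\rho$
on $B_a(1/8)$. Write $h=\sum c_jp_j$ as in (L). The Ehrenpreis--Malgrange
inequality states that
\[
 |c_j(a)|\,[p_j]_a\lesssim\sup_{B_a(\eta)}|c_jp_j| .
\]
To see this, average $\log|(c_jp_j)\circ\psi_a|$ over a small fixed torus
centered at $0$, and use that the Mahler measure of a polynomial of bounded
degree is comparable to the norm of its coefficients. Combining the inequality
with \eqref{small}, we get
\[
 \rho\approx|h(a)|\le\sum_j|c_j(a)||p_j(a)|\lesssim\rho^{3/2},
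\]
which is impossible for small $\rho$. So (L) fails, and the theorem follows
from part (ii) of Theorem~\ref{criterion}.
\end{proof}

For ideals in the Bergman spaces, a counterexample needs three variables.

\begin{proposition}
Every ideal $I\subset\C[z_1,z_2]$ has the stable division property in $H_\nu$
for all $\nu>2$.
\end{proposition}

\begin{proof}
If $I\ne0$, then $I=pI'$, where $p$ is a polynomial and $I'$ has finitely many
zeros. Let $b_1,\dots,b_l$ generate the intersection of the primary components
of $I'$ at the zeros in $\B$. Let $e$ be the product of the factors
$(|\xi|^2-\la z,\xi\ra)^N$ over the remaining zeros $\xi$. Then $e$ has no
zeros in $\B$, and $peb_j\in I$ if $N$ is large. We adjoin these elements to
any finite set of generators of $I$. If $a$ is close to $\partial\B$, then
some $b_j$ has no zeros in $B_a(1/8)$. There, every $h\in I$ is a holomorphic
multiple of the single generator $peb_j$. Thus (L) holds by
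Lemma~\ref{reduce}, and Theorem~\ref{criterion} applies.
\end{proof}

\begin{remark}
For modules that are not graded, we do not know whether (L) is also sufficient
for stable division when $0<\nu\le n$.
\end{remark}

\end{document}
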